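# A short proof of Katrakhov's theorem on the Poisson equation with prescribed K-trace

Claude

*Autonomous unpublished manuscript*

**Abstract.** Katrakhov proved that the Poisson equation in a punctured domain is well posed, with singularities of arbitrary order allowed at the puncture, when a nonlocal "K-trace" is prescribed there. We give a short self-contained proof in the same function spaces. The key point is that $u$ belongs to Katrakhov's space $M^{s+2}$ as soon as $\Delta u\in M^s$ and $u$ is $H^{s+2}$ away from the puncture. Solutions can therefore be constructed by Mittag-Leffler's method, with no estimate at the singular point. The proof covers every integer $s\ge0$, whereas the original statement assumes that $s$ is even.

## 1. The theorem

We prove Theorem 5.2.1 of the monograph of Katrakhov and Sitnik [3]. It is the well-posedness theorem singled out in the author's preface, and the main result of Chapter 5. The weighted problems of Chapter 4 are a separate subject and are not treated here.

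### Definitions

Let $n\ge2$, and let $\Omega\subset\mathbb R^n$ be a bounded domain with smooth boundary that contains the closed ball $\overline B_{2R_0}$ centred at $0$. Put $\Omega_0=\Omega\setminus\{0\}$. The Laplacian of a function on $\Omega_0$ is always taken in $\Omega_0$. Throughout, $s\ge0$ is an integer and $D=d/dr$.

Let $Y_{kl}$ be a real orthonormal basis of spherical harmonics on the unit sphere $\Theta$, with $k$ the degree. Write $f_{kl}(r)=\int_\Theta f(r\theta)Y_{kl}(\theta)\,d\theta$.

**The transmutation.** Let $\mathcal E$ be the space of smooth functions on $(0,\infty)$ that vanish for large $r$. No condition is imposed at $0$. On $\mathcal E$ define
$$
I^\alpha F(r)=\frac1{\Gamma(\alpha)}\int_r^\infty (t-r)^{\alpha-1}F(t)\,dt\quad(\alpha>0),
\qquad I^\alpha=-DI^{\alpha+1}\quad(\alpha\le0).
$$
For $\mu\ge-\frac12$ define
$$
T_\mu=I^{-\mu-1}J_\mu,\qquad
J_\mu F(r)=\frac1{\Gamma(\mu+1)}\int_r^\infty\Big(\frac{t^2-r^2}{2t}\Big)^{\mu}F(t)\,dt .
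$$
This is the operator $S_\nu$ of [3, §2.1.1], $\nu=\mu+\frac12$, with the weight and the normalising constant absorbed:
$$
T_\mu(r^{\nu+1/2}g)=\frac{\sqrt\pi}{2^{\nu+1/2}\Gamma(\nu+1)}\,S_\nu g .
$$
For $f$ of bounded support, put $\mu_k=k+\frac{n-3}2$ and
$$
W_{kl}f=T_{\mu_k}\big(r^{(n-1)/2}f_{kl}\big),\qquad
[f]_s^2=\sum_{k,l}\|D^sW_{kl}f\|^2_{L^2(0,\infty)} .
$$
The $(k,l)$ term is the squared $\mathring H^s_{n/2+k-1}$ norm of $r^{-k}f_{kl}$ used in [3, Ch. 5].

**The spaces.** Fix a smooth nonincreasing function $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $0<R<R_0$ put $\chi_R(x)=\chi(|x|/R)$. Let $H^s_{\rm loc}$ be the Fréchet space of functions $f$ on $\Omega_0$ such that $(1-\chi_R)f\in H^s(\Omega)$ for every $R$. Thus "loc" refers only to the origin.

Let $\mathcal T$ consist of those $f\in C^\infty(\overline\Omega\setminus\{0\})$ for which only finitely many $f_{kl}$ are nonzero on $(0,2R_0)$ and every $W_{kl}(\chi_Rf)$ is smooth up to $r=0$. Katrakhov's space $M^s=M^s(\Omega_0)$ is the completion of $\mathcal T$ in the norms
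$$
\|f\|_{s,R}^2=[\chi_Rf]_s^2+\|(1-\chi_R)f\|_{H^s(\Omega)}^2,\qquad 0<R<R_0 .
$$

Let $A(\Theta)$ be the Fréchet space of functions $\psi=\sum\psi_{kl}Y_{kl}$ such that
$$
\|\psi\|_h^2=\sum_{k,l}h^{-2k}|\psi_{kl}|^2<\infty\qquad\text{for all }h\in(0,1).
$$
Such functions are automatically real-analytic.

**The K-trace.** Put $e_k(r)=r^{2-n-k}$, except that $e_0(r)=\log r$ when $n=2$. The functions $e_kY_{kl}$ are harmonic in $\mathbb R^n\setminus\{0\}$. Put
$$
\sigma_ru=\sum_{k,l}\frac{u_{kl}(r)}{e_k(r)}\,Y_{kl}.
$$
For $n\ge3$, the value $\sigma_ru(\theta)$ is $r^{n-2}$ times the Poisson integral of $u(r\,\cdot)$ at the point $r\theta$. In [3] the K-trace is defined on $\mathcal T$ by $\sigma u=\lim_{r\to0}\sigma_ru$ and is then extended by continuity. Lemma 5 below justifies both steps.

**Theorem.** *For every integer $s\ge0$, the map*
$$
\Lambda u=(\Delta u,\ u|_{\partial\Omega},\ \sigma u)
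$$
*is an isomorphism of Fréchet spaces from $M^{s+2}$ onto $M^s\times H^{s+3/2}(\partial\Omega)\times A(\Theta)$.*

### Previous work and what is new

The problem, the spaces and the theorem for even $s$ are due to Katrakhov; see [1, 2] and the full account in [3]. Later papers treat corner points [4] and the Lobachevsky plane [5]. The proof in [3] is the simplest I know of, and the comparison below is with that text.

That proof rests on Hankel-transform representations of the transmutations, Kipriyanov's weighted spaces, a description of Sobolev spaces by spherical harmonics, and direct and inverse trace theorems. Its core, Lemma 5.2.3, solves the equation one harmonic at a time. It then estimates the solutions uniformly in $k$, through a long computation with fractional integrals and Gamma functions.

The present proof differs in three ways.

1. We identify $M^s$ explicitly and deduce that
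$$M^{s+2}=\{u\in H^{s+2}_{\rm loc}:\Delta u\in M^s\}.$$
Consequently *any* solution will do, however singular. The estimates for the explicit solution and the inverse trace theorem are no longer needed.
2. We obtain the direct trace theorem from a pointwise bound on one kernel. This also shows that $\sigma u$ is the actual limit of $\sigma_ru$ for every $u\in M^{s+2}$.
3. Hankel transforms and Kipriyanov spaces do not appear, and odd $s$ is included.

Some ideas are borrowed. The inversion and intertwining formulas for $T_\mu$, and the splitting of the solution into three terms, are in [3]. The Mellin computation of the $L^2$ bound is Sitnik's ([6] and [3, §3.1]). Mittag-Leffler's method for partial differential equations is classical; see Malgrange [7]. Everything we need from these sources is proved below.

### Standard facts used

We use the open mapping theorem, Mellin inversion and Plancherel's formula, the usual Gamma and Beta identities, and elementary properties of harmonic functions and Newtonian potentials. We also use the following two facts.

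**(D)** The map $u\mapsto(\Delta u,u|_{\partial\Omega})$ is a bijection from $H^{s+2}(\Omega)$ onto $H^s(\Omega)\times H^{s+3/2}(\partial\Omega)$. This is the ordinary Dirichlet problem in the unpunctured domain [8, Ch. 2].

**(L)** The Legendre function
$$
P_\mu(x)=\frac1\pi\int_0^\pi\big(x+\sqrt{x^2-1}\,\cos\varphi\big)^\mu d\varphi
$$
is smooth on $[1,\infty)$, and $P_{-1/2}(x)\sim\frac{\sqrt2}{\pi}x^{-1/2}\log x$ as $x\to\infty$ [9, §§14.12, 14.8].

## 2. The radial operator

Put $A_\pm=D\pm(\mu+1)/r$ and $L_\mu=A_+A_-=D^2-\mu(\mu+1)/r^2$.

**Lemma 1.** *Let $\mu\ge-\frac12$.*

*(a) $T_\mu$ is a bijection of $\mathcal E$, with inverse*
$$
Q_\mu w(r)=-\int_r^\infty P_\mu(t/r)\,w'(t)\,dt. \tag{1}
$$

*(b) On $\mathcal E$ we have $DT_\mu=T_{\mu+1}A_-$ and $D^2T_\mu=T_\mu L_\mu$.*

*(c) $\|T_\mu F\|_{L^2(0,\infty)}\le\sqrt2\,\|F\|_{L^2(0,\infty)}$ for $F\in C_c^\infty(0,\infty)$.*

*Proof.* For each operator involved, the output on $(\varepsilon,\infty)$ depends only on the input on $(\varepsilon,\infty)$. So it suffices to check the identities on $C_c^\infty(0,\infty)$. All functions that then occur have, together with their derivatives, at most power growth at $0$. They are therefore determined by their Mellin transforms $\widehat F(z)=\int_0^\infty r^{z-1}F(r)\,dr$ for large $\operatorname{Re}z$.

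We have $\widehat{DF}(z)=-(z-1)\widehat F(z-1)$, and Euler's Beta integral gives
$$
\widehat{I^\alpha F}(z)=\frac{\Gamma(z)}{\Gamma(z+\alpha)}\widehat F(z+\alpha),\qquad
\widehat{J_\mu F}(z)=\frac{2^{-\mu-1}\Gamma(\frac z2)}{\Gamma(\frac z2+\mu+1)}\widehat F(z+\mu+1).
$$
By the duplication formula, $\widehat{T_\mu F}=m_\mu\widehat F$, where
$$
m_\mu(z)=\frac{\sqrt\pi\,2^{1-z}\,\Gamma(z)}{\Gamma(\frac{z-\mu}2)\,\Gamma(\frac{z+\mu+1}2)} .
$$

(a) The multiplier of $Q_\mu$ is $z\int_1^\infty P_\mu(x)x^{-z-1}dx$. Insert (L), written as an average over $-\pi<\varphi<\pi$, and substitute
$$
\sqrt{x^2-1}\,(\cos\varphi,\sin\varphi)=\big(\sqrt{1+\eta^2}\,\sinh\tau,\ \eta\big).
$$
Then $x=\sqrt{1+\eta^2}\cosh\tau$ and $dx\,d\varphi=d\tau\,d\eta$. Hence
$$
\begin{aligned}
\int_1^\infty\frac{P_\mu(x)}{x^{z+1}}\,dx
&=\frac1{2\pi}\int_{\mathbb R}(1+\eta^2)^{\frac{\mu-z-1}2}d\eta\int_{\mathbb R}\frac{e^{\mu\tau}\,d\tau}{\cosh^{z+1}\tau}\\
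&=\frac{2^z}{2\pi}\,B\Big(\frac12,\frac{z-\mu}2\Big)B\Big(\frac{z+1+\mu}2,\frac{z+1-\mu}2\Big)
=\frac1{z\,m_\mu(z)} .
\end{aligned}
$$

(b) The relation $\Gamma(z+1)=z\Gamma(z)$ gives
$$
(z-1)m_\mu(z-1)=(z+\mu)m_{\mu+1}(z),\qquad
(z-1)m_{\mu+1}(z-1)=(z-\mu-2)m_\mu(z).
$$
These say that $DT_\mu=T_{\mu+1}A_-$ and $DT_{\mu+1}=T_\mu A_+$. Composing them gives $D^2T_\mu=T_\mu L_\mu$.

(c) In vertical strips within $\operatorname{Re}z\ge\frac12$, the function $m_\mu$ is holomorphic with at most polynomial growth, while $\widehat F$ decays rapidly. So the Mellin inversion contour for $T_\mu F$ can be moved to the line $z=\frac12+it$. On this line the reflection formula gives
$$
|m_\mu(z)|^2=m_\mu(z)m_\mu(1-z)
=\frac{2\sin\frac{\pi(z-\mu)}2\cos\frac{\pi(z+\mu)}2}{\sin\pi z}
=1-\frac{\sin\pi\mu}{\cosh\pi t}\le2 .
$$
Plancherel's formula finishes the proof. ∎

**Extension to Sobolev functions.** Integration by parts in (1) gives
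$$
Q_\mu w(r)=w(r)+\int_1^\infty P_\mu'(x)\,w(rx)\,dx .
$$
In the variable $\log r$ this is a Volterra convolution operator of the second kind with a continuous kernel. By the Neumann series, its inverse $T_\mu$ has the same form, with another continuous kernel.

Both operators therefore act on locally $H^s$ functions on $(0,\infty)$ that vanish for $r\ge b$, and they preserve this class. Differentiating under the integral shows that they are continuous on it in each norm $H^s(\varepsilon,\infty)$, $\varepsilon>0$. By approximation, the identities in (a) and (b) remain valid for such functions whenever the derivatives involved are locally in $L^2$.

## 3. The spaces $M^s$

Fix $b>2R_0$ with $\overline B_b\subset\Omega$. Fix also a radial function $\zeta\in C_c^\infty(B_b)$ equal to $1$ near $\overline B_{2R_0}$. The quantity $[f]_s\in[0,\infty]$ is now defined for every $f\in H^s_{\rm loc}$ that vanishes outside $B_b$.

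**Lemma 2.** *For functions vanishing outside $B_b$, the following hold.*

*(i) If $f_j\to f$ in $H^s_{\rm loc}$, then $[f]_s\le\liminf\,[f_j]_s$.*

*(ii) If $f\in H^{s+2}_{\rm loc}$, then $[f]_{s+2}=[\Delta f]_s$.*

*(iii) If $f\in H^s(\Omega)$ vanishes near $0$, then $[f]_s\le C\|f\|_{H^s(\Omega)}$, where $C=C(n,s)$.*

*Proof.* (i) The quantity $[f]_s^2$ is the supremum over $K$ and $\varepsilon$ of the continuous functionals $\sum_{k\le K}\sum_l\|D^sW_{kl}f\|^2_{L^2(\varepsilon,\infty)}$.

(ii) Put $F_{kl}=r^{(n-1)/2}f_{kl}$. In polar coordinates, $r^{(n-1)/2}(\Delta f)_{kl}=L_{\mu_k}F_{kl}$. Lemma 1(b) then gives $W_{kl}\Delta f=D^2W_{kl}f$.

(iii) By (i) we may assume $f\in C_c^\infty(B_b\setminus\{0\})$. By (ii) we may assume $s\le1$. For $s=0$, use Lemma 1(c) and Parseval's identity. For $s=1$, parts (b) and (c) of Lemma 1 give
$$
[f]_1^2\le2\sum_{k,l}\|A_-F_{kl}\|^2=-2\sum_{k,l}(L_{\mu_k}F_{kl},F_{kl})=-2(\Delta f,f)=2\|\nabla f\|^2,
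$$
with all norms and inner products in $L^2$. ∎

**Proposition 3.** *We have*
$$
M^s=\{f\in H^s_{\rm loc}:[\zeta f]_s<\infty\}.
$$
*Its topology is given by the seminorms of $H^s_{\rm loc}$ together with the single seminorm $[\zeta f]_s$. In particular, $M^s$ is a Fréchet space.*

*Proof.* Let $N^s$ denote the right-hand side with the topology just described. It is metrisable, and it is complete by Lemma 2(i).

By Lemma 2(iii), $[(\zeta-\chi_R)f]_s$ is a continuous seminorm on $H^s_{\rm loc}$. Hence $\mathcal T\subset N^s$, and the norms $\|\cdot\|_{s,R}$ define the topology of $N^s$. For the same reason, on functions vanishing outside $B_b$ we may use $[f]_s$ in place of $[\zeta f]_s$.

It remains to show that $\mathcal T$ is dense in $N^s$. Let $f\in N^s$. The function $(1-\zeta)f$ is an $H^s(\Omega)$-limit of smooth functions vanishing on $B_{2R_0}$. These lie in $\mathcal T$, and they converge in $N^s$ by Lemma 2(iii).

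The partial sums of the spherical harmonic expansion of $\zeta f$ converge to $\zeta f$ in $[\,\cdot\,]_s$, by the definition of that seminorm. They also converge in $H^s_{\rm loc}$. Indeed, the partial-sum projections tend strongly to the identity in $L^2(\mathbb R^n)$, and they commute with radial cutoffs and with $(1-\Delta)^{s/2}$.

We may therefore assume that $f$ vanishes outside $B_b$ and has only one nonzero coefficient $f_{kl}$. Then $w=W_{kl}f$ vanishes for $r\ge b$ and $D^sw\in L^2(0,\infty)$, so $w\in H^s(0,\infty)$. Choose $w_j\in C^\infty[0,\infty)$ vanishing for $r\ge b$ such that $w_j\to w$ in $H^s(0,\infty)$. Put
$$
f_j=r^{(1-n)/2}(Q_{\mu_k}w_j)\,Y_{kl}.
$$
Then $f_j\to f$ both in $H^s_{\rm loc}$ and in $[\,\cdot\,]_s$. Finally,
$$
W_{kl}(\chi_Rf_j)=w_j-W_{kl}\big((1-\chi_R)f_j\big).
$$
By Lemma 2(iii), all derivatives of the last term lie in $L^2(0,\infty)$, so it is smooth up to $0$. Thus $f_j\in\mathcal T$. ∎

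**Corollary 4.** *A function $u$ lies in $M^{s+2}$ if and only if $u\in H^{s+2}_{\rm loc}$ and $\Delta u\in M^s$. The map $\Delta:M^{s+2}\to M^s$ is continuous.*

*Proof.* For $u\in H^{s+2}_{\rm loc}$, Lemma 2(ii) gives
$$
[\zeta u]_{s+2}=\big[\zeta\Delta u+(2\nabla\zeta\cdot\nabla u+u\Delta\zeta)\big]_s .
$$
By Lemma 2(iii), $[2\nabla\zeta\cdot\nabla u+u\Delta\zeta]_s$ is a continuous seminorm on $H^{s+2}_{\rm loc}$. Both claims now follow from Proposition 3. ∎

## 4. The K-trace

**Lemma 5.** *Let $s\ge2$. For every $u\in M^s$, the limit $\sigma u=\lim_{r\to0}\sigma_ru$ exists in each norm $\|\cdot\|_h$. The map $\sigma:M^s\to A(\Theta)$ is continuous.*

*Proof.* Given $h\in(0,1)$, choose $R<R_0$ with $4R\le h$. Below, $C$ is independent of $u$, $k$, $l$, $r$ and $t$.

The function $w_{kl}=W_{kl}(\chi_Ru)$ vanishes for $r\ge2R$. Integrating from $2R$ gives
$$
\sup|w_{kl}'|\le C\|D^sw_{kl}\|_{L^2}.
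$$
For $r<R$, the inversion formula (1) gives
$$
\frac{u_{kl}(r)}{e_k(r)}=-\int_r^{2R}\kappa_k(r,t)\,w_{kl}'(t)\,dt,\qquad
\kappa_k(r,t)=\frac{r^{(1-n)/2}P_{\mu_k}(t/r)}{e_k(r)} .
$$
We claim that $\kappa_k(r,t)$ has a limit as $r\to0$ for each $t$, and that
$$
|\kappa_k(r,t)|\le C\,h^k\,t^{-1/2}\qquad(r<R,\ \ r<t\le2R). \tag{2}
$$

If $(n,k)\ne(2,0)$, then $\mu_k\ge0$, and (L) gives
$$
\kappa_k(r,t)=\frac1\pi\int_0^\pi\big(t+\sqrt{t^2-r^2}\,\cos\varphi\big)^{\mu_k}d\varphi .
$$
This has a limit as $r\to0$ and lies between $0$ and $(2t)^{\mu_k}$. Since $2t\le h<1$ and $\mu_k\ge k-\frac12$, we obtain (2).

If $(n,k)=(2,0)$, then $\kappa_0(r,t)=t^{-1/2}\,x^{1/2}P_{-1/2}(x)/\log r$, where $x=t/r$. Here $0<\log x<|\log r|$ and $|\log r|>1$. The asymptotic formula in (L) gives both (2) and the existence of the limit.

By dominated convergence in $t$, each quotient $u_{kl}(r)/e_k(r)$ has a limit as $r\to0$. By (2),
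$$
h^{-k}\,\Big|\frac{u_{kl}(r)}{e_k(r)}\Big|\le C\|D^sw_{kl}\|_{L^2}\qquad(r<R).
$$
The right-hand side is independent of $r$ and square-summable in $(k,l)$. By dominated convergence for series, $\sigma_ru$ converges in $\|\cdot\|_h$, and $\|\sigma u\|_h\le C[\chi_Ru]_s\le C\|u\|_{s,R}$. ∎

## 5. Proof of the theorem

The map $\Lambda$ is continuous by Corollary 4, Lemma 5 and the Sobolev trace theorem. Its domain and target are Fréchet spaces. By the open mapping theorem, it suffices to prove that $\Lambda$ is bijective.

If $u$ is harmonic in $\Omega_0$, separation of variables gives
$$
u_{kl}(r)=\alpha_{kl}r^k+\beta_{kl}e_k(r)\quad(0<r\le b),\qquad
\beta_{kl}=\lim_{r\to0}\frac{u_{kl}(r)}{e_k(r)} . \tag{3}
$$

**Injectivity.** Suppose $\Lambda u=0$. Then $u$ is harmonic in $\Omega_0$, and all $\beta_{kl}$ in (3) vanish. So in $B_b\setminus\{0\}$ the function $u$ has the same coefficients as the Poisson integral of $u|_{\partial B_b}$. Hence $u$ extends harmonically to $\Omega$ and lies in $H^{s+2}(\Omega)$. By (D), $u=0$.

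**Surjectivity.** Let $(f,g,\psi)$ be given. We construct a solution $u=u_1+u_2+u_3$.

*Step 1: solve the equation.* Put $\rho_j=2^{-j}R_0$ and write $f=\sum_{j\ge0}f_j$, where
$$
f_0=(1-\chi_{\rho_1})f,\qquad f_j=(\chi_{\rho_j}-\chi_{\rho_{j+1}})f\quad(j\ge1).
$$
By (D) there is $v_0\in H^{s+2}(\Omega)$ with $\Delta v_0=f_0$.

For $j\ge1$, the function $f_j$ lies in $H^s(\mathbb R^n)$ and is supported in $|x|\le2\rho_j$. Its Newtonian potential $v_j$ is locally $H^{s+2}$ on $\mathbb R^n$ and satisfies $\Delta v_j=f_j$. The multipole expansion of $v_j$, a series in the functions $e_kY_{kl}$, converges uniformly on $|x|\ge4\rho_j$. Choose a partial sum $p_j$ with $|v_j-p_j|\le2^{-j}$ on that set, and put
$$
u_1=v_0+\sum_{j\ge1}(v_j-p_j).
$$
On each set $\{|x|>\varepsilon\}$, all but finitely many terms of the series are harmonic and bounded by $2^{-j}$. Their sum is therefore harmonic there. It follows that $u_1\in H^{s+2}_{\rm loc}$ and $\Delta u_1=f$ in $\Omega_0$.

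By Corollary 4, $u_1\in M^{s+2}$. By Lemma 5, $\sigma u_1\in A(\Theta)$.

*Step 2: correct the K-trace.* Put $\phi=\psi-\sigma u_1\in A(\Theta)$ and
$$
u_2=\sum_{k,l}\phi_{kl}\,e_k(r)\,Y_{kl}.
$$
Since every norm $\|\phi\|_h$ is finite, this series of harmonic functions converges in $L^2$ on compact subsets of $\mathbb R^n\setminus\{0\}$. So $u_2$ is harmonic there. By Corollary 4, $u_2\in M^{s+2}$, and by construction $\sigma u_2=\phi$.

*Step 3: correct the boundary values.* By (D), there is a function $u_3\in H^{s+2}(\Omega)$, harmonic in all of $\Omega$, with boundary values $g-(u_1+u_2)|_{\partial\Omega}$. By Corollary 4, $u_3\in M^{s+2}$. Since $u_3$ is bounded near $0$, formula (3) gives $\sigma u_3=0$.

Thus $u=u_1+u_2+u_3$ lies in $M^{s+2}$ and satisfies $\Lambda u=(f,g,\psi)$. ∎

## References

1. V. V. Katrakhov, *On a boundary value problem for the Poisson equation*, Dokl. Akad. Nauk SSSR **259**:5 (1981), 1041–1045.
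2. V. V. Katrakhov, *On a singular boundary value problem for the Poisson equation*, Mat. Sb. **182**:6 (1991), 849–876; Math. USSR-Sb. **73**:1 (1992), 231–256.
3. V. V. Katrakhov and S. M. Sitnik, *The transmutation method and boundary-value problems for singular elliptic equations*, Contemp. Math. Fundam. Directions **64**:2 (2018), 211–426; arXiv:1809.10887. English version: arXiv:2210.02246.
4. V. V. Katrakhov and S. V. Kiselevskaya, *A singular elliptic boundary value problem in domains with corners*, I and II, Differ. Equ. **42** (2006), 422–430 and 548–555.
5. E. D. Emtseva and V. V. Katrakhov, *Solvability of a singular boundary value problem in domains of the Lobachevsky plane*, Sib. Zh. Ind. Mat. **11**:3 (2008), 71–85; J. Appl. Ind. Math. **3**:4 (2009), 433–446.
6. S. M. Sitnik, *Factorization and estimates of the norms of Buschman–Erdélyi operators in weighted Lebesgue spaces*, Dokl. Akad. Nauk SSSR **320**:6 (1991), 1326–1330.
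7. B. Malgrange, *Existence et approximation des solutions des équations aux dérivées partielles et des équations de convolution*, Ann. Inst. Fourier **6** (1956), 271–355.
8. J.-L. Lions and E. Magenes, *Non-Homogeneous Boundary Value Problems and Applications*, Vol. I, Springer, 1972.
9. F. W. J. Olver, D. W. Lozier, R. F. Boisvert and C. W. Clark (eds.), *NIST Handbook of Mathematical Functions*, Cambridge University Press, 2010.
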